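\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\renewcommand{\P}{\mathbb{P}}

\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}[section]

\title[Induced subgraphs with degrees $1$ modulo $k$]{A short proof that bipartite graphs have large induced subgraphs with degrees $1$ modulo $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hunter, confirming a conjecture of Scott, showed that an $n$-vertex bipartite graph with no isolated vertices has an induced subgraph on $\Omega(n/k)$ vertices whose degrees are all $1$ modulo $k$. We give a short, self-contained proof that needs neither Fourier analysis nor a division into cases. It yields the explicit bound $n/(3k+1)$ for every $k\ge 2$.
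\end{abstract}

\maketitle

\section{Introduction}

For a graph $G$ and integers $0\le r<q$, let $f(G,r,q)$ be the largest size of a set of vertices inducing a subgraph in which every degree is congruent to $r$ modulo $q$. The empty set is allowed.

Most of what is known about $f$ concerns parity. By a theorem of Gallai (see \cite[Problem~5.17]{lovasz}), every graph satisfies $f(G,0,2)\ge |G|/2$. Odd degrees are harder to arrange. After work of Caro \cite{caro} and Scott \cite{scott}, Ferber and Krivelevich \cite{FK} proved that $f(G,1,2)=\Omega(|G|)$ when $G$ has no isolated vertices.

Here the modulus is arbitrary and the graph is bipartite. Write $c(k)$ for the largest constant such that $f(G,1,k)\ge c(k)|G|$ for all bipartite graphs $G$ with no isolated vertices. Scott showed that this constant is positive.

\begin{thm}[{\cite[Lemma~8]{scott2}}]
For every $k\ge2$ we have $1/(2^k+k+1)\le c(k)\le 1/k$.
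\end{thm}

\noindent He also sketched the improvement $c(k)=\Omega(1/(k^2\log k))$, and conjectured that $1/k$ is the correct order of magnitude. Hunter \cite{hunter} proved the conjecture, with an argument that gives $c(k)\ge (1/3-o(1))/k$. That argument treats vertices of large degree with a mixing estimate for random walks modulo $k$, which rests on Fourier analysis. It treats vertices of small degree separately, by dyadic pigeonholing.

We give a simpler proof of Hunter's theorem, with the same asymptotic constant and an explicit bound for every $k$.

\begin{thm}\label{main}
For every $k\ge 2$ we have $c(k)\ge 1/(3k+1)$.
\end{thm}

\noindent The outline is still that of Scott and Hunter: get an induced matching from a minimal dominating set, set aside private neighbours, take a random subset of one side, and use the private neighbours to correct its degrees. The main change is to take an initial segment of a random ordering as the random subset, which handles all degrees at once. We also replace the $k-1$ nested dominating sets of \cite{hunter} by a single extremal choice.

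\section{Proof of Theorem 2}

The following observation takes the place of both the mixing estimate and the dyadic pigeonholing.

\begin{prp}\label{order}
Let $k\ge2$ and let $W$ be a finite set. Order $W$ and one extra symbol $*$ uniformly at random, and let $U$ be the set of elements preceding $*$. Then every nonempty $D\subseteq W$ satisfies
\[
\P\big(|D\cap U|\equiv 1 \pmod k\big)\ge \frac1{k+1}.
\]
\end{prp}

\begin{proof}
Put $d=|D|$. The symbol $*$ is equally likely to occupy each of the $d+1$ positions in the ordering of $D\cup\{*\}$, so $|D\cap U|$ is uniform on $\{0,1,\dots,d\}$. Exactly $t=\lceil d/k\rceil\ge1$ of these values are $1$ modulo $k$, and $d+1\le kt+1\le (k+1)t$.
\end{proof}

\noindent The uniformity used here is classical: it is the discrete form of Bayes's billiard-table argument \cite{bayes}.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $G$ be a bipartite graph on $n$ vertices, none of them isolated. Call its sides $A$ and $B$, where $|A|\ge n/2$, and put $m=f(G,1,k)$. For $w\in W\subseteq B$, a \emph{private neighbour} of $w$ with respect to $W$ is a vertex $v\in A$ with $N(v)\cap W=\{w\}$. These are exactly the vertices that leave $N(W)$ when $w$ is removed from $W$.

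Since $N(B)=A$, there is a minimal set $X\subseteq B$ with $N(X)=A$. By minimality, each vertex of $X$ has a private neighbour with respect to $X$. Choosing one for each gives an induced matching on $2|X|$ vertices, so $|X|\le m/2$.

Now choose $W\subseteq B$ to maximise $|N(W)|-(k-1)|W|$. Removing a vertex from $W$ cannot increase this quantity, so each $w\in W$ has at least $k-1$ private neighbours with respect to $W$. Let $P_w$ consist of exactly $k-1$ of them. The sets $P_w$ are disjoint, so $R=N(W)\setminus\bigcup_{w\in W}P_w$ satisfies
\begin{equation}\label{R}
|R|=|N(W)|-(k-1)|W|\ \ge\ |N(X)|-(k-1)|X|\ \ge\ \frac{n-(k-1)m}{2}.
\end{equation}

Apply Proposition~\ref{order} with $D=N(v)\cap W$, which is nonempty for each $v\in R$. By linearity of expectation, there is a set $U\subseteq W$ for which
\[
T=\{v\in R: |N(v)\cap U|\equiv 1 \pmod k\}
\]
has at least $|R|/(k+1)$ elements.

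As $|P_u|=k-1$, for each $u\in U$ we can pick $S_u\subseteq P_u$ with $|N(u)\cap T|+|S_u|\equiv 1\pmod k$. Consider the subgraph induced by $U\cup T\cup\bigcup_{u\in U}S_u$. In it, a vertex $v\in T$ has degree $|N(v)\cap U|$, a vertex of $S_u$ is adjacent only to $u$, and a vertex $u\in U$ has degree $|N(u)\cap T|+|S_u|$. All these degrees are $1$ modulo $k$, so $m\ge |T|\ge |R|/(k+1)$. Together with \eqref{R}, this gives
\[
2(k+1)m\ge n-(k-1)m,
\]
that is, $m\ge n/(3k+1)$.
\end{proof}

We end with a comment on the constant. The upper bound $c(k)\le 1/k$ comes from $K_{k,k}$, so Theorem~\ref{main} is within a factor $3+1/k$ of the truth. For $k=2$ more is known: $65/256\le c(2)\le 3/7$, where the lower bound is due to Guo, Gutin, Hao, Shi, Zhang and Zhou \cite{guo} and the upper bound to Wang and Wu \cite{WW}. In particular, $c(k)$ is not always equal to $1/k$. We do not know whether $kc(k)\to1$ as $k\to\infty$.

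\begin{thebibliography}{9}

\bibitem{bayes}
T.~Bayes, \emph{An essay towards solving a problem in the doctrine of chances}, Philos. Trans. Roy. Soc. London \textbf{53} (1763), 370--418.

\bibitem{caro}
Y.~Caro, \emph{On induced subgraphs with odd degrees}, Discrete Math. \textbf{132} (1994), 23--28.

\bibitem{FK}
A.~Ferber and M.~Krivelevich, \emph{Every graph contains a linearly sized induced subgraph with all degrees odd}, Adv. Math. \textbf{406} (2022), 108534.

\bibitem{guo}
Q.~Guo, G.~Gutin, Y.~Hao, Y.~Shi, Y.~Zhang and Y.~Zhou, \emph{Bounds on odd and odd-even induced subgraphs}, arXiv:2608.02339 (2026).

\bibitem{hunter}
Z.~Hunter, \emph{A result on large induced subgraphs with prescribed residues in bipartite graphs}, Electron. J. Combin. \textbf{30}(1) (2023), P1.16. See also arXiv:2201.00296.

\bibitem{lovasz}
L.~Lov\'asz, \emph{Combinatorial Problems and Exercises}, 2nd ed., North-Holland, 1993.

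\bibitem{scott}
A.~D.~Scott, \emph{Large induced subgraphs with all degrees odd}, Combin. Probab. Comput. \textbf{1} (1992), 335--349.

\bibitem{scott2}
A.~D.~Scott, \emph{On induced subgraphs with all degrees odd}, Graphs Combin. \textbf{17} (2001), 539--553.

\bibitem{WW}
T.~Wang and B.~Wu, \emph{Maximum odd induced subgraph of a graph concerning its chromatic number}, J. Graph Theory \textbf{107} (2024), 578--596.

\end{thebibliography}

\end{document}
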